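# A short proof of the Keilthy–Raum theorems on formal deformations of modular forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the three main theorems of Keilthy and Raum from a Riemann–Roch count, one linear differential equation and the formal inverse function theorem. The deformation sections we construct are formal changes of the coordinate $\tau$. The proof gives the canonical holomorphic section in closed form, and it corrects two clauses of the original statements.

## 1. The theorem

### Definitions

Let $\Gamma\subset \mathrm{SL}_2(\mathbb R)$ be a Fuchsian group acting freely on $\mathbb H$. Suppose the quotient is a compact Riemann surface $X$ of genus $g$ minus $s\ge1$ cusps, one of which is $\infty$. This is the setting of [KR], whose proofs use that the quotient is a non-compact algebraic curve. The group $\Gamma$ is free on generators $\gamma_1,\dots,\gamma_r$, where $r=2g+s-1\ge2$.

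Let $\mathcal O$ be the ring of holomorphic functions on $\mathbb H$, and $V$ the space of polynomials of degree at most 2. For a vector space $U$, let $U^\rho$ be the space of power series in $\rho=(\rho_1,\dots,\rho_n)$ with coefficients in $U$ and no constant term. Fix a weight $k$ and put $L_p=p\,\partial_\tau+\frac k2p'$. The two groups of operators considered in [KR] are
$$\mathbb D_k=\{\exp L_p: p\in V^\rho\}\ \subset\ \mathbb O_k=\{\exp(L_p+f):p,f\in\mathcal O^\rho\}.$$
The group $\Gamma$ acts on them by $(A\|\gamma)(f|_k\gamma)=(Af)|_k\gamma$. The chain rule gives $L_p\|\gamma=L_{p|_{-2}\gamma}$. Write $Z^1$ and $H^1$ for the cocycles and cohomology of $\Gamma$ with values in $(V,|_{-2})$.

- A *first order deformation* is a sum $\sum\rho_jL_{a_j}$ with $a_j\in Z^1$.
- A *formal cocycle* is a map $A:\Gamma\to\mathbb D_k$ with $A_{\gamma\eta}=(A_\gamma\|\eta)A_\eta$.
- Put $(C*A)_\gamma=(C\|\gamma)A_\gamma C^{-1}$. For $C\in\mathbb D_k$, the cocycles $A$ and $C*A$ are *equivalent*.
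- A *section* of $A$ is an element $B\in\mathbb O_k$ with $A=B*1$.
- A family of cocycles with sections $B^{(k)}$, one in each weight, is *universal* if $B^{(k+l)}(f_1f_2)=B^{(k)}(f_1)B^{(l)}(f_2)$ for modular forms $f_1,f_2$ of weights $k,l$.

For cusp forms $h_j$, the multiple modular values are defined by $\Lambda_z(\emptyset)=1$ and
$$\Lambda_z(h_1,\dots,h_l;\nu_1,\dots,\nu_l)=\int_z^{i\infty}h_1(x)\,x^{\nu_1}\Lambda_x(h_2,\dots,h_l;\nu_2,\dots,\nu_l)\,dx .$$
In weight 4 they are *critical* if all $\nu_j\in\{0,1,2\}$.

Finally, let $G=\tau+\mathcal O^\rho$. This is a group under composition, which is defined by Taylor expansion. For $w\in G$ put
$$T_wf=(w')^{k/2}\,f\circ w,\qquad \mathcal Sw=(w''/w')'-\tfrac12(w''/w')^2 .$$
Thus $\mathcal S$ is the Schwarzian derivative.

### Brown's cocycle

Part (C) below is a statement about Brown's canonical cocycle $\mathcal A$. We take this object and its basic properties from [Br, Lemma 5.1, Definition 15.4, Lemma 15.5], exactly as [KR, §4.3] does. Let $V_j$ denote the polynomials of degree at most $j$.

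1. $\mathcal A$ is a cocycle whose values are exponentials of Lie series in the letters $\bigoplus_jH^1(\Gamma,V_j)^\vee\otimes V_j$. Its coefficients are periods of the motivic fundamental group.
2. Its linear term represents the identity of each $H^1(\Gamma,V_j)$.
3. If only the letters attached to holomorphic cusp forms $h$ are kept, $\mathcal A_\gamma$ becomes the totally holomorphic generating series of iterated integrals of the forms $(2\pi i)^{j+1}h(z)(\tau-z)^jdz$ from $\gamma^{-1}\infty$ to $\infty$.

Let $(\lambda_j)$ be dual to the Eichler–Shimura basis of $H^1$. We include the Eisenstein classes, as the proof of [KR, Theorem 4.12] requires. Let $D$ be the continuous algebra homomorphism that sends $\lambda_j\otimes p$ to $t_jL_p$ and kills the letters of other weights.

### Statement

**Theorem.** There is a finite-dimensional space $W\supset M_4(\Gamma)$ of weakly holomorphic forms of weight 4 such that the following hold for all $k$ and $n$. Call a section *normalised* if it equals $T_w^{-1}$ with $\mathcal Sw\in W^\rho$.

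**(A)** Every first order deformation is the linear part of a formal cocycle. Every formal cocycle has exactly one normalised section $B=T_w^{-1}$. All its sections are the products $BU$ with $U\in\mathbb O_k^\Gamma$. Fixing $w$ and varying $k$ gives a universal family.

**(B)** Let $h_1,\dots,h_n$ be a basis of $S_4(\Gamma)$. Write $L_{(\tau-z)^2}=e_0+e_1z+e_2z^2$ and put
$$I(z)=\sum_{l\ge0}(2\pi i)^{3l}\sum_{\substack{1\le j_1,\dots,j_l\le n\\0\le\nu_1,\dots,\nu_l\le2}}\rho_{j_1}\cdots\rho_{j_l}\,\Lambda_z(h_{j_1},\dots,h_{j_l};\nu_1,\dots,\nu_l)\,e_{\nu_1}\cdots e_{\nu_l}.$$
Then $A^{\rm hol}_\gamma=I(\gamma^{-1}\infty)$ is a formal cocycle, with coefficients given by critical multiple modular values. Its normalised section is $I(\tau)^{-1}$, where the functions $\Lambda_\tau$ multiply on the left. These cocycles and sections form a universal family.

**(C)** $D\mathcal A$ is a formal cocycle whose coefficients are periods of the motivic fundamental group. Setting some of its variables to zero gives $A^{\rm hol}$. Every formal cocycle is equivalent to the image of $D\mathcal A$ under a unique substitution $t_j\mapsto\varphi_j\in\mathbb C^\rho$.

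When the two cocycles in (C) are written in the same variables, as in [KR], the substitution is a $\Gamma$-equivariant endomorphism of $\mathbb D_k$.

### Earlier work and what is new

Parts (A), (B) and (C) are Theorems A, B and C of Keilthy and Raum [KR], who built on Bogo's work in genus zero [Bo]. Two of their clauses do not hold as printed, and I have replaced them.

- [KR] asserts uniqueness of the section with no normalisation. But if $B$ is a section, so is $Be^{\rho_1}$. Part (A) describes all sections and singles out one.
- [KR] asserts that the section in (B) involves non-critical values. The formula $I(\tau)^{-1}$ shows that none are needed.

Section 4 explains both points. Numbering and criticism refer to the April 2024 preprint. Of the 2026 journal version I have seen only the abstract, which announces the same results and methods. I know of no other proof.

The new contributions are the shorter proof, the closed formula for the section, and these corrections. The two proofs compare as follows.

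| Step | In [KR] | Here |
|---|---|---|
| Extension | Obstruction sequence in non-abelian cohomology (3.12) | Prescribe values on free generators |
| Sections | Sheaf cohomology, Stein vanishing and an inverse limit (4.3), then a Baker–Campbell–Hausdorff recursion to construct them (4.4–4.6) | Riemann–Roch, one differential equation, inverse function theorem |
| Universality | Weight-change isomorphisms and a Leibniz induction (3.1, 3.2, 4.1) | Visible from the formula for $T_w$ |
| Classification | A further induction on cochains (4.12) | The same inverse function lemma |

The ingredients are classical. Lemma 2 belongs to the theory of Eichler [Ei] and Gunning [Gu]; see also [BH]. Locally inverting the monodromy map of $y''=Qy$ is an idea from the theory of projective structures [He, Hu], and Bogo varies an equation of this type. Series expansions of such monodromy appear in [Ch, Zh], and cocycles of iterated integrals in [Ma, Br]. All four lemmas are proved in full below.

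## 2. Four lemmas

The chain rule gives $T_{v\circ w}=T_wT_v$ and $T_w\|\gamma=T_{\gamma^{-1}\circ w\circ\gamma}$. The operator $T_w$ determines $w$, since $w=T_w(\tau)/T_w(1)$. Hence, for $w,m\in G$,
$$(T_w^{-1}*1)_\gamma=T_m\iff w=m\circ\gamma^{-1}\circ w\circ\gamma. \tag{1}$$
The right side does not involve $k$.

Let $K=\exp(\mathfrak{sl}_2^\rho)$ be the group of matrices in $\mathrm{SL}_2(\mathbb C[[\rho]])$ with constant term 1. It embeds in $G$ by Möbius transformations. For $\xi=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$ put $p_\xi=b+2a\tau-c\tau^2$. This is the derivative of $\exp(\varepsilon\xi)\tau$ at $\varepsilon=0$.

**Lemma 1.** We have $T_{\exp\xi}=\exp L_{p_\xi}$ for $\xi\in\mathfrak{sl}_2^\rho$, so $\mathbb D_k=\{T_m:m\in K\}$. Also $T_w\in\mathbb O_k$ for every $w\in G$.

*Proof.* Let $p\in\mathcal O^\rho$. Suppose a family $w_\varepsilon\in G$ satisfies $w_0=\tau$ and $\partial_\varepsilon w_\varepsilon=p\,w_\varepsilon'$. The chain rule gives $\partial_\varepsilon T_{w_\varepsilon}=L_pT_{w_\varepsilon}$, so $T_{w_1}=\exp L_p$.

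For the first claim take $w_\varepsilon=\exp(\varepsilon\xi)\tau$ and $p=p_\xi$. For the second take $w_\varepsilon=\exp(\varepsilon p\,\partial_\tau)\tau$, after solving $w=\tau+p+\frac12pp'+\cdots$ for $p$ degree by degree in $\rho$. ∎

For $p\in\mathcal O$ write $(\delta p)_\gamma=p|_{-2}\gamma-p$.

**Lemma 2.** There is a space $W\supset M_4(\Gamma)$ of weakly holomorphic forms of weight 4 such that $\delta$ maps $E=\{p\in\mathcal O:p'''\in W\}$ isomorphically onto $Z^1$. Consequently $W\cong E/V\cong H^1$ has dimension $3r-3$.

*Proof.* Since $\Gamma$ is free, $Z^1\cong V^r$ has dimension $3r$. Let $M_{2l}(\nu)$ be the space of weakly holomorphic forms of weight $2l$ with poles of order at most $\nu\ge0$ at the cusps. These are the sections of $lK_X+(l+\nu)(\text{cusps})$, a divisor of degree $l(r-1)+\nu s$.

Put $E_\nu=\{p:p'''\in M_4(\nu)\}$. Bol's identity $(p|_{-2}\gamma)'''=p'''|_4\gamma$, valid for all $\gamma\in\mathrm{SL}_2(\mathbb R)$, shows that $\delta E_\nu\subset Z^1$.

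If $p\in E_\nu$ and $\delta p=0$, then $p$ has an expansion $\sum c_jq^j$ at each cusp. The expansion of $p'''$ there is a nonzero constant times $\sum j^3c_jq^j$, so $p\in M_{-2}(\nu)$. For large $\nu$, Riemann–Roch therefore gives
$$\dim\delta E_\nu\ \ge\ 3+\dim M_4(\nu)-\dim M_{-2}(\nu)=3+3(r-1)=3r .$$
So $\delta:E_\nu\to Z^1$ is onto. It is injective on $E_0$, because $M_{-2}(0)=0$, the degree being negative. Choose a complement $E\supset E_0$ to its kernel and put $W=\partial_\tau^3E$. ∎

Fix such a $W$. Given $Q\in W^\rho$ and $\tau_0\in\mathbb H$, solve
$$P'(\tau)=-Q(\tau)P(\tau)N(\tau),\qquad P(\tau_0)=1,\qquad N(\tau)=\binom\tau1\begin{pmatrix}-1&\tau\end{pmatrix} \tag{2}$$
by integrating degree by degree in $\rho$. Since $N$ is traceless, $P(\tau)\in K$.

If $Q\in S_4(\Gamma)^\rho$, we also allow $\tau_0=i\infty$. The integrals then converge by the exponential decay of cusp forms, and values at cusps mean limits along geodesics.

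**Lemma 3.** The formula $A^Q_\gamma=T_{P(\gamma^{-1}\tau_0)}$ defines a formal cocycle. Let $w(\tau)=P(\tau)\tau$ be the image of the point $\tau$ under the Möbius transformation $P(\tau)$. Then $T_w^{-1}$ is a section of $A^Q$, and $\mathcal Sw=-2Q$.

*Proof.* For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ we have $\gamma^{-1}N(\gamma\tau)\gamma=(c\tau+d)^{-2}N(\tau)$. Since $Q$ has weight 4, the matrix $\gamma^{-1}P(\gamma\tau)\gamma$ solves the same differential equation as $P$. The two solutions differ by a constant left factor, which we find by setting $\tau=\gamma^{-1}\tau_0$:
$$P(\tau)=P(\gamma^{-1}\tau_0)\,\gamma^{-1}P(\gamma\tau)\,\gamma .$$
Apply both sides to the point $\tau$. The result is the right side of (1) with $m=P(\gamma^{-1}\tau_0)$. So $A^Q=T_w^{-1}*1$. By Lemma 1, this is a formal cocycle with section $T_w^{-1}$.

Now put $y=P\binom\tau1$. Since $N\binom\tau1=0$, we have $y'=P\binom10$ and $y''=Qy$. From $w=y_1/y_2$ and $\det P=1$ we get
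$$w'=y_2^{-2}, \tag{3}$$
and hence $\mathcal Sw=-2y_2''/y_2=-2Q$. ∎

**Lemma 4.** Let $F$ be a formal cocycle in variables $t_1,\dots,t_{3r-3}$ with linear part $\sum t_jL_{a_j}$, where the $a_j$ span $H^1$. Then every formal cocycle $A$ in the variables $\rho$ equals $C*F(\varphi)$ for unique $C\in\mathbb D_k$ and $\varphi\in(\mathbb C^\rho)^{3r-3}$.

*Proof.* Introduce three more variables through $u=u_0+u_1\tau+u_2\tau^2$, and write
$$(\exp L_u*F)_{\gamma_i}=\exp L_{v_i(t,u)}\qquad(i=1,\dots,r).$$
The coefficients of the quadratic polynomials $v_1,\dots,v_r$ are $3r$ power series in $3r$ variables, without constant term. Their linear part is
$$(t,u)\longmapsto\sum t_ja_j+\delta u\in Z^1\cong V^r.$$
This map is onto, hence invertible. By the formal inverse function theorem, the system $L_{v_i(t,u)}=\log A_{\gamma_i}$ has a unique solution in $(\mathbb C^\rho)^{3r}$. Cocycles that agree on generators are equal. ∎

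## 3. Proof of the theorem

**(A), extension.** Formal cocycles are the same as homomorphisms $\Gamma\to\Gamma\ltimes\mathbb D_k$ lifting the identity. Since $\Gamma$ is free, their values on the $\gamma_i$ can be chosen arbitrarily. Given a first order deformation $a$, choose $A_{\gamma_i}=\exp a_{\gamma_i}$.

**(A), existence.** Let $(f_j)$ be a basis of $W$, and apply Lemma 3 to $\sum t_jf_j$ with $\tau_0\in\mathbb H$. Write the resulting coordinate change as $\tau+\sum t_jp_j+\cdots$. The linear part of its Schwarzian gives $p_j'''=-2f_j$. The resulting cocycle has linear coefficients $-\delta p_j$, and these span $H^1$ by Lemma 2.

By Lemmas 4 and 1, any formal cocycle therefore equals $T_m*A^Q$ with $m\in K$ and $Q=\sum\varphi_jf_j\in W^\rho$. With $w$ attached to $Q$ by Lemma 3, it has the section
$$T_mT_w^{-1}=T_{m^{-1}\circ w}^{-1}.$$
This section is normalised, because $\mathcal S(m^{-1}\circ w)=\mathcal Sw=-2Q$.

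**(A), uniqueness.** We have $B*1=\tilde B*1$ exactly when $B^{-1}\tilde B$ is $\Gamma$-invariant. This describes all sections.

Suppose $T_v^{-1}$ and $T_w^{-1}$ are distinct normalised sections of one cocycle. Let $p\neq0$ be the lowest homogeneous part of $v-w$, of degree $d$ in $\rho$. Modulo $(\rho)^{d+1}$,
$$\mathcal Sv-\mathcal Sw\equiv p''',\qquad T_vT_w^{-1}\equiv1+L_p .$$
The first congruence puts the coefficients of $p$ in $E$. The second gives $\delta p=0$, since $T_vT_w^{-1}$ is invariant. This contradicts Lemma 2.

**(A), universality.** By (1), the same $w$ gives a section of a formal cocycle in every weight. The operators $T_w^{-1}=T_{w^{-1}}$ respect products by their definition.

**(B).** Take $Q=(2\pi i)^3\sum\rho_jh_j$ and $\tau_0=i\infty$. Put $J(z)=T_{P(z)}$, with $z$ a parameter. Since $p_{N(z)}=(\tau-z)^2$ and $T$ reverses products, (2) and Lemma 1 give
$$\partial_zJ=-Q(z)\,L_{(\tau-z)^2}\,J,\qquad J(i\infty)=1 .$$
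These equations determine $J$ degree by degree. The recursion defining $\Lambda_z$ says that $I$ satisfies them. So $I=J$ and $A^{\rm hol}=A^Q$. Moreover,
$$(I(z)f)(\tau)=\big(P_{21}(z)\tau+P_{22}(z)\big)^{-k}f\big(P(z)\tau\big).$$
At $z=\tau$ this is $y_2^{-k}f\circ w$, which equals $T_wf$ by (3). By Lemma 3, $I(\tau)^{-1}=T_w^{-1}$ is the normalised section, for every choice of $W$. Universality follows from (A).

**(C).** The homomorphism $D$ is $\Gamma$-equivariant, since it is so on letters. For $p,q\in V$ we have $[L_p,L_q]=L_{pq'-p'q}$ with $pq'-p'q\in V$. So $D$ maps exponentials of Lie series into $\mathbb D_k$.

By property 1, $D\mathcal A$ is therefore a formal cocycle whose coefficients are periods. By property 3, keeping only the variables of $h_1,\dots,h_n$ turns $D\mathcal A_\gamma$ into $I(\gamma^{-1}\infty)$. By property 2, its linear coefficients form a basis of $H^1$, so Lemma 4 applies to $F=D\mathcal A$. ∎

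## 4. The two corrected clauses

Nothing in this section is needed for the proof above.

**Uniqueness.** The group $\mathbb O_k^\Gamma$ contains $e^{\rho_1}$. It also contains $\exp(\rho_1L_p)$ for every weakly holomorphic $p$ of weight $-2$. The proof of [KR, Theorem 3.10] overlooks scalar factors. It excludes the second kind by saying that forms of negative weight vanish, which presupposes a growth condition.

With both restrictions imposed, uniqueness is true and follows from (A). Call a function *moderate* if it is bounded by a power of $(1+|\tau|^2)/\operatorname{Im}\tau$. Moderate holomorphic functions form a ring closed under differentiation. Suppose $T_w^{-1}$ is a section and the coefficients of $w$ are moderate. By (1), $\mathcal Sw$ is invariant of weight 4. Its coefficients are moderate, so they lie in $M_4(\Gamma)\subset W$. Hence $T_w^{-1}$ is the normalised section.

These restrictions cannot be added to the definition of a section, because existence would then fail. The linear coefficients of a cocycle with such a section lie in $\delta E_0$. This space has dimension $3g+2s$, which is less than $3r$ unless $(g,s)=(0,3)$.

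**Non-critical values.** The section in (B) is $\sum_{j\ge0}(1-I(\tau))^j$. Its coefficients are therefore polynomials in $\tau$, the critical values $\Lambda_\tau$, the forms $h_j$ and their derivatives.

The contrary claim in [KR] rests on the term $16\Lambda_\tau(h,h;3,0)$ in their Lemma 3.17, which comes from a sign error. Put $\tilde h(\tau)=\int_\tau^{i\infty}h(z)(\tau-z)^2dz$. Integration by parts gives
$$\int_\tau^{i\infty}\!\big(\alpha h'\tilde h+\beta h\tilde h'\big)(z)\,(\tau-z)^2dz=\int_\tau^{i\infty}\!h(z)\Big((\beta-\alpha)\tilde h'(z)(\tau-z)^2+2\alpha\tilde h(z)(\tau-z)\Big)dz .$$
On expanding, the only non-critical term is $(2\beta-4\alpha)\Lambda_\tau(h,h;3,0)$. The coboundary equation in [KR, §3.4] calls for $(\alpha,\beta)=(-2,-4)$, for which this term vanishes. The next display there uses $(-2,4)$, which produces the coefficient 16.
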